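\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\D}{\mathscr D}
\newcommand{\Gr}{\mathscr G}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Variational inequalities for bilinear averages]
{A Short Proof of the Variational Inequalities for Bilinear Averages
over Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

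\begin{abstract}
Let $G_t$ be the dilates of a convex body $G\subset\R^{2d}$, and let
\[
\A_t^G(f_1,f_2)(x)=\frac1{|G_t|}\int_{G_t}f_1(x+y_1)f_2(x+y_2)\,dy_1\,dy_2 .
\]
Ding, Hong and Wu showed that for $q>2$ the $q$-variation of this family maps
$L^{p_1}\times L^{p_2}$ to $L^p$ when $1<p_1,p_2\le\infty$ and
$1/p=1/p_1+1/p_2>0$, with weak type and BMO bounds at the endpoints. We give a
short proof of all these estimates. Slicing $G_t$ yields the pointwise bound
\[
V_q(\A_t^G(f_1,f_2):t>0)\le C\,Wf_1\cdot Wf_2,
\]
where $W$ is a sublinear operator of weak type $(1,1)$ that does not depend on
$G$. One good-$\la$ inequality then gives the strong and weak type estimates
together, with no interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le q<\infty$ and $I\subset\R$. The $q$-variation of complex numbers
$(a_t)_{t\in I}$ is
\[
V_q(a_t:t\in I)=\sup\Big(\sum_{i=1}^N|a_{t_i}-a_{t_{i-1}}|^q\Big)^{1/q},
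\]
with $t_0<\dots<t_N$ ranging over the finite increasing sequences in $I$. A
family of finite variation is bounded and has limits at both ends of $I$, so a
variational estimate for a family of operators carries information on both its
maximal function and its pointwise convergence.

Such estimates originate in L\'epingle's work on martingales \cite{L}, and were
carried over to ergodic averages by Bourgain \cite{B}. Jones, Kaufman,
Rosenblatt and Wierdl \cite{JKRW,JRW} developed the comparison of averages with
the dyadic martingale on which much of the later linear theory rests (see
\cite{JSW,K,KZ}).

This article gives a short proof of the bilinear theorem of Ding, Hong and Wu
\cite{DHW}. By a convex body we mean a non-empty bounded open convex set
$G\subset\R^{2d}$. Put $G_t=tG$ and, for $f_1,f_2\in L^1_{loc}(\R^d)$ and
$x\in\R^d$,
\begin{align*}
\A_t^G(f_1,f_2)(x)&=\frac1{|G_t|}\int_{G_t}f_1(x+y_1)f_2(x+y_2)\,dy_1\,dy_2,\\
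\V(f_1,f_2)(x)&=V_q(\A_t^G(f_1,f_2)(x):t>0).
\end{align*}
When $G$ is a product of two cubes, $\A_t^G$ is a product of two linear
averages. Then $\V(f_1,f_2)$ is bounded pointwise by a quantity depending only
on $f_1$ times a quantity depending only on $f_2$ (see \cite{Liu,DHW}). For a
general body, even for a ball, the average does not factor. We shall see that a
pointwise bound of this kind holds nevertheless.

Write $L_c^\infty$ for the bounded functions of compact support, and let
\[
\|f\|_{BMO}=\sup_Q\inf_{c}\frac1{|Q|}\int_Q|f-c|,
\]
where $Q$ ranges over all cubes with sides parallel to the axes. The result to
be proved is the following.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{DHW}}]\label{main}
Fix a convex body $G\subset\R^{2d}$ and $2<q<\infty$. The estimates below hold
with constants independent of $f_1$, $f_2$ and $\alpha$.
\begin{enumerate}
\item[\rm(i)] If $1<p_1,p_2\le\infty$, $1/2<p<\infty$ and $1/p=1/p_1+1/p_2$,
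then for $f_1\in L^{p_1}(\R^d)$ and $f_2\in L^{p_2}(\R^d)$,
\[
\|\V(f_1,f_2)\|_p\le C\|f_1\|_{p_1}\|f_2\|_{p_2}.
\]
\item[\rm(ii)] If $1\le p_2\le\infty$ and $1/p=1+1/p_2$, then for
$f_1\in L^1(\R^d)$, $f_2\in L^{p_2}(\R^d)$ and $\alpha>0$,
\[
|\{\V(f_1,f_2)>\alpha\}|\le C\alpha^{-p}\|f_1\|_1^p\|f_2\|_{p_2}^p.
\]
\item[\rm(iii)] For $f_1,f_2\in L_c^\infty(\R^d)$,
\[
\|\V(f_1,f_2)\|_{BMO}\le C\|f_1\|_\infty\|f_2\|_\infty.
\]
\end{enumerate}
\end{thm}

\begin{rem}
(i) This is slightly more than is stated in \cite{DHW}, where bounded functions
have compact support in parts (i) and (ii) as well, and part (iii) concerns
dyadic BMO. Our proof does not assume that $0\in G$.

(ii) The constants depend on $d$, $q$, $G$ and the Lebesgue exponents. The same
is true in \cite{DHW}, although the notation there does not always display it.
In both proofs $q$ enters through L\'epingle's inequality, which fails for
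$q=2$. The dependence on $G$ cannot be removed from the theorem; see Remark
\ref{dependence}.
\end{rem}

The proof in \cite{DHW}, which is the only earlier one we know of, starts from
an $L^\infty\times L^2\to L^2$ bound. That bound uses a paraproduct
decomposition, bilinear almost orthogonality, Carleson measure estimates and an
auxiliary bilinear maximal function. It is followed by a BMO estimate, a
bilinear Calder\'on--Zygmund decomposition and multilinear interpolation. Long
and short variations are treated separately in each of the three estimates.

Our strategy is to use cancellation in one function at a time. If $y_2$ is
frozen, the slices of $G_t$ are convex subsets of $\R^d$, and as $t$ grows each
point enters them at most once and leaves them at most once. The slices are not
dilates of a fixed set, so we use a linear square function that takes a supremum
over \emph{all} families with these two properties. It is of weak type $(1,1)$,
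and Fubini's theorem gives
\begin{equation}\label{chain}
\V(f_1,f_2)\le 2\,U(f_1,f_2)\le C\,Wf_1\cdot Wf_2 .
\end{equation}
Here $W$ is the sum of that square function, the maximal function and the
variation of the dyadic martingale, and $U$ is a dyadic majorant. Thus $U$ maps
$L^1\times L^1$ to $L^{1/2,\infty}$. Because $U$ is dyadic, this bound localizes
to a good-$\la$ inequality, from which parts (i) and (ii) follow at once. Part
(iii) needs only part (i) and an elementary estimate for large $t$. We quote
three classical tools: the Hardy--Littlewood maximal theorem, the
Calder\'on--Zygmund decomposition of one function, and L\'epingle's inequality
in $L^2$.

Several steps are adapted from the linear theory. Square functions over nested
families of sets, and their estimation by counting boundary cubes, are due to
Jones, Rosenblatt and Wierdl \cite{JRW}. Lemma \ref{atoms} is a version for
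convex sets of an inequality of Krause and Zorin-Kranich \cite[Section 2]{KZ},
which goes back to \cite{JRW}; they too apply it both to Haar expansions and to
bad functions. The supremum over a dyadic cube in the definition of $U$ comes
from \cite{K,KZ}. The good-$\la$ method is that of Burkholder and Gundy
\cite{BG}, and we follow its use for a linear square function in
\cite[Appendix A]{KZ}; see \cite{FZ} for a related principle. Section
\ref{Sec5} is a variant of the BMO arguments in \cite{KZ,DHW}. What we add is
the slicing argument and the resulting factorization \eqref{chain}. For
variational estimates of more singular bilinear operators, obtained by other
methods, see Do, Oberlin and Palsson \cite{DOP} and Zeng \cite{Z}.

Section \ref{Sec2} contains the linear estimates. In Section \ref{Sec3} we prove
\eqref{chain} and the $L^1\times L^1\to L^{1/2,\infty}$ bound. Parts (i) and
(ii) of Theorem \ref{main} are deduced in Section \ref{Sec4}, and part (iii) in
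Section \ref{Sec5}.

\section{Preliminaries and two linear lemmas}\label{Sec2}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$, $q$, $G$ and
the Lebesgue exponents. Cubes are half-open with sides parallel to the axes. For
a cube $Q\subset\R^d$, let $\ell(Q)$ be its side length, $3Q$ its concentric
triple, and $\av fQ$ the mean of $f$ on $Q$. Replacing $G$ by a dilate does not
change $\V$, so we assume $G\subset(-1,1)^{2d}$. Then
\begin{equation}\label{support}
(x,x)+G_t\subset 3Q\times3Q\qquad\text{for }x\in Q,\ 0<t\le\ell(Q).
\end{equation}

The maximal operator $\M f(x)=\sup_{Q\ni x}\av{|f|}Q$ is of weak type $(1,1)$
and bounded on $L^r$ for $1<r\le\infty$. Let $\D$ be the family of standard
dyadic cubes, let $Q_k(x)\in\D$ be the cube of side $2^k$ containing $x$, and
put $\E_kf(x)=\av f{Q_k(x)}$. L\'epingle's inequality \cite{L} (see also
\cite{JSW}) states that for $q>2$,
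\begin{equation}\label{lepingle}
\|V_q(\E_kg:k\in\Z)\|_2\le C_q\|g\|_2,\qquad g\in L^2(\R^d).
\end{equation}

A \emph{grid} is a union of partitions $\Gr_k$, $k\in\Z$, of $\R^d$ into
congruent cubes, such that $\Gr_{k-1}$ is obtained by bisecting each cube of
$\Gr_k$ into $2^d$ children. We use the familiar fact (cf.\ \cite{LN}) that the
cubes $3Q$, $Q\in\D$, fall into the $3^d$ families
\begin{equation}\label{grids}
\big\{2^k(n+[0,3)^d):\ k\in\Z,\ n\in(-1)^k\omega+3\Z^d\big\},
\qquad\omega\in\{0,1,2\}^d.
\end{equation}
Each of these is a grid, because $2n\equiv-n\pmod 3$.

For $1\le r<\infty$ let
$\|a_t\|_{v_r(I)}=\sup_{t\in I}|a_t|+V_r(a_t:t\in I)$, and put
$I_k=(2^{k-1},2^k]$. We need three elementary inequalities, in the second of
which $s\in I$:
\begin{gather}
\|a_tb_t\|_{v_r(I)}\le\|a_t\|_{v_r(I)}\|b_t\|_{v_r(I)},\label{product}\\
V_r(a_t:t\in I)\le V_r(a_t:t\in I,\,t\le s)+V_r(a_t:t\in I,\,t\ge s),
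\label{split}\\
V_q(a_t:t>0)\le2\Big(\sum_{k\in\Z}\|a_t\|_{v_q(I_k)}^q\Big)^{1/q}.
\label{blocks}
\end{gather}
The first follows from $a_tb_t-a_sb_s=(a_t-a_s)b_t+a_s(b_t-b_s)$, and the second
from $a_t=a_{\min(t,s)}+a_{\max(t,s)}-a_s$. For the third, consider a sum
$\sum_i|a_{t_i}-a_{t_{i-1}}|^q$. The increments with both endpoints in the same
$I_k$ contribute at most $\sum_kV_q(a_t:t\in I_k)^q$. Each $I_k$ contains at
most one left endpoint and one right endpoint of the remaining increments, so
these contribute at most $2^q\sum_k\sup_{I_k}|a_t|^q$.

\begin{defn}
A family $(K_t)_{t\in I}$ of convex sets, indexed by an interval $I$, is
\emph{admissible} if $\{t\in I:y\in K_t\}$ is an interval for every point $y$.
Empty sets and empty intervals are allowed. For a cube $P\subset\R^d$ put
\[
\beta_P(f)=\sup\frac1{|P|}\Big\|\int_{K_t}(f-\av fP)\Big\|_{v_q(I)},
\]
the supremum being over all admissible families of subsets of $P$.
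\end{defn}

An admissible family satisfies
\begin{equation}\label{two}
\sum_{i=1}^N|\one_{K_{t_i}}-\one_{K_{t_{i-1}}}|\le2
\qquad\text{whenever }t_0<\dots<t_N.
\end{equation}
Constant families of convex sets are admissible. So is $(x,x)+G_t$, since
$\{s>0:sy\in G\}$ is an interval for each $y\in\R^{2d}$. The slices of an
admissible family in $\R^d\times\R^d$, obtained by fixing either variable, form
an admissible family in $\R^d$.

Let $\D(P)$ consist of $P$ and the cubes obtained from it by repeated bisection.

\begin{lem}\label{atoms}
Suppose that $f-\av fP=\sum_{R\in\D(P)}h_R$ in $L^1(P)$, where each $h_R$
vanishes outside $R$ and has integral zero. Then
\[
|P|\,\beta_P(f)^2\lesssim\sum_{R\in\D(P)}
\Big(\frac{\ell(R)}{\ell(P)}\Big)^{1/2}\frac{\|h_R\|_1^2}{|R|}.
\]
\end{lem}

\begin{proof}
By scaling, assume $\ell(P)=1$. Say that a convex set $K\subset P$ \emph{cuts}
$R$ if $\partial K$ meets the interior of $R$. If it does not, then $\one_K$ is
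constant on that interior and $\int_Kh_R=0$.

We recall why $K$ cuts only $O(2^{j(d-1)})$ cubes $R\in\D(P)$ of side $2^{-j}$.
Let $z\in\partial K$ be interior to $R$. Choose $u\ne0$ with $u\cdot(y-z)\le0$
for all $y\in\overline K$, and $\sigma\in\{-1,1\}^d$ with $\sigma_iu_i\ge0$ for
all $i$. On the cubes $R+m2^{-j}\sigma$ with $m\ge1$ we have $u\cdot(y-z)>0$.
Hence $R$ is the last cube meeting $\overline K$ in the diagonal chain
$(R+m2^{-j}\sigma)_{m\in\Z}$. For each of the $2^d$ directions $\sigma$, at most
$d2^{j(d-1)}$ chains meet $P$, which gives the count. It follows that
\[
\sum_{R\text{ cut by }K}\ell(R)^{d-1/2}\lesssim\sum_{j\ge0}2^{-j/2}\lesssim1.
\]

Now let $\phi=\one_K-\one_{K'}$ with $K,K'\subset P$ convex. Only cubes cut by
$K$ or $K'$ contribute to $\sum_R\int\phi h_R$, so the Cauchy--Schwarz
inequality gives
\[
\Big|\int\phi\,(f-\av fP)\Big|^2\lesssim
\sum_{R\in\D(P)}\ell(R)^{1/2-d}\Big(\int|\phi h_R|\Big)^2 .
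\]
Given an admissible family, the choice $\phi=\one_{K_t}$ bounds the supremum in
the $v_q$ norm. For the variation, take
$\phi_i=\one_{K_{t_i}}-\one_{K_{t_{i-1}}}$ and sum over $i$. By \eqref{two},
$\sum_i(\int|\phi_ih_R|)^2\le4\|h_R\|_1^2$. This bounds $V_2$, and hence $V_q$.
\end{proof}

Define
\[
Sf(x)=\Big(\sum_{k\in\Z}\beta_{3Q_k(x)}(f)^2\Big)^{1/2},\qquad
Wf=\M f+V_q(\E_kf:k\in\Z)+Sf .
\]

\begin{lem}\label{weak}
For $f\in L^1(\R^d)$ and $\la>0$ we have
$|\{Wf>\la\}|\lesssim\la^{-1}\|f\|_1$.
\end{lem}

\begin{proof}
Fix a grid $\Gr$ and take the Calder\'on--Zygmund decomposition of $f$ in $\Gr$
at height $\la$. That is, call the maximal cubes $R\in\Gr$ with $\av{|f|}R>\la$
\emph{bad}, and let $\Omega$ be their union. Put $b_R=(f-\av fR)\one_R$ for bad
$R$, $b_R=0$ for all other $R$, and $g=f-\sum_Rb_R$. Then
\[
|\Omega|\le\la^{-1}\|f\|_1,\qquad\|b_R\|_1\lesssim\la|R|,\qquad
\|g\|_2^2\lesssim\la\|f\|_1 .
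\]
The martingale differences
$\Delta_Rg=\sum_{R'}(\av g{R'}-\av gR)\one_{R'}$, where $R'$ runs over the
children of $R$, are orthogonal projections of $g$ onto mutually orthogonal
subspaces. Hence $h_R=\Delta_Rg+b_R$ satisfies
\[
\sum_{R\in\Gr}\frac{\|h_R\|_1^2}{|R|}\lesssim
\sum_{R\in\Gr}\|\Delta_Rg\|_2^2+\la^2|\Omega|\lesssim\la\|f\|_1 .
\]
If $P\in\Gr$ is not contained in $\Omega$, then every bad cube meeting $P$ lies
in $P$. Thus $\av fP=\av gP$ and $f-\av fP=\sum_{R\in\D(P)}h_R$ in $L^1(P)$. By
Lemma \ref{atoms},
\[
\int_{\R^d\setminus\Omega}\sum_{P\in\Gr}\beta_P(f)^2\one_P
\lesssim\sum_{R\in\Gr}\frac{\|h_R\|_1^2}{|R|}
\sum_{\substack{P\in\Gr\\P\supset R}}\Big(\frac{\ell(R)}{\ell(P)}\Big)^{1/2}
\lesssim\la\|f\|_1 .
\]
Chebyshev's inequality and the bound on $|\Omega|$ show that the operator
$f\mapsto(\sum_{P\in\Gr}\beta_P(f)^2\one_P)^{1/2}$ is of weak type $(1,1)$. The
sum of these operators over the grids \eqref{grids} dominates $S$.

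For $\Gr=\D$ we have $\E_kf=\E_kg$ outside $\Omega$ for every $k$. So by
\eqref{lepingle},
\[
|\{V_q(\E_kf:k\in\Z)>\la\}|\lesssim|\Omega|+\la^{-2}\|g\|_2^2
\lesssim\la^{-1}\|f\|_1 .
\]
The maximal theorem covers the remaining term $\M f$.
\end{proof}

\section{$L^1\times L^1\to L^{1/2,\infty}$ estimate}\label{Sec3}

For $f_1,f_2\in L^1_{loc}(\R^d)$ and $k\in\Z$, put
\begin{align*}
m_k(x)&=\E_kf_1(x)\,\E_kf_2(x),\\
e_k(x)&=\sup_{z\in Q_k(x)}\|\A_t^G(f_1,f_2)(z)-m_k(x)\|_{v_q(I_k)}.
\end{align*}
On a dyadic cube $Q$ of side $2^k$ both functions are constant, and by
\eqref{support} their values depend only on the restrictions of $f_1,f_2$ to
$3Q$. The dyadic majorant is
\[
U(f_1,f_2)=V_q(m_k:k\in\Z)+\Big(\sum_{k\in\Z}e_k^2\Big)^{1/2}.
\]

\begin{lem}\label{factor}
At every point,
$\V(f_1,f_2)\le2\,U(f_1,f_2)\lesssim Wf_1\cdot Wf_2$.
\end{lem}

\begin{proof}
For $t\in I_k$ write $\A_t^G(f_1,f_2)=m_k+(\A_t^G(f_1,f_2)-m_k)$. As a function
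of $t>0$, the first term has variation $V_q(m_k:k\in\Z)$. Applying
\eqref{blocks} to the second term, and using $q>2$, we get the first inequality.

Next fix $x$ and $k$. Let $Q=Q_k(x)$, $P=3Q$, $c_i=\av{f_i}P$ and
\begin{align*}
F(y_1,y_2)&=f_1(y_1)f_2(y_2)-c_1c_2\\
&=(f_1(y_1)-c_1)f_2(y_2)+c_1(f_2(y_2)-c_2).
\end{align*}
If $(K_t)_{t\in I_k}$ is an admissible family in $P\times P$, Fubini's theorem
gives
\begin{align*}
\int_{K_t}F={}&\int_Pf_2(y_2)
\Big(\int_{\{y_1:(y_1,y_2)\in K_t\}}(f_1(y_1)-c_1)\,dy_1\Big)dy_2\\
&+\int_Pc_1\Big(\int_{\{y_2:(y_1,y_2)\in K_t\}}(f_2(y_2)-c_2)\,dy_2\Big)dy_1 .
\end{align*}
The slices form admissible families in $P$. So the two inner integrals have
$v_q(I_k)$ norms at most $|P|\beta_P(f_1)$ and $|P|\beta_P(f_2)$, whatever the
value of the outer variable. By Minkowski's inequality,
\begin{equation}\label{slice}
\frac1{|P|^2}\Big\|\int_{K_t}F\Big\|_{v_q(I_k)}
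\le\beta_P(f_1)\,\M f_2(x)+\M f_1(x)\,\beta_P(f_2).
\end{equation}
For $z\in Q$ we have
\[
\A_t^G(f_1,f_2)(z)-m_k(x)
=\frac1{|G_t|}\int_{(z,z)+G_t}F-\frac1{|Q|^2}\int_{Q\times Q}F .
\]
By \eqref{support}, the estimate \eqref{slice} applies to both integrals. The
factor $|G_t|^{-1}=|G|^{-1}t^{-2d}$ is monotone, so its $v_q(I_k)$ norm is
$O(|P|^{-2})$. Hence \eqref{product} yields
\[
e_k(x)\lesssim\beta_{3Q_k(x)}(f_1)\,\M f_2(x)+\M f_1(x)\,\beta_{3Q_k(x)}(f_2).
\]
Therefore
$(\sum_ke_k^2)^{1/2}\lesssim Sf_1\,\M f_2+\M f_1\,Sf_2\le Wf_1\,Wf_2$. Finally,
$V_q(m_k:k\in\Z)\le Wf_1\,Wf_2$ by \eqref{product}, since
$|\E_kf_i|\le\M f_i$.
\end{proof}

If $Wf_1\,Wf_2>\la$, then one of the factors exceeds $\la^{1/2}$. Normalizing
$\|f_1\|_1=\|f_2\|_1=1$, we deduce from Lemmas \ref{weak} and \ref{factor} that
\begin{equation}\label{half}
|\{U(f_1,f_2)>\la\}|\lesssim\big(\la^{-1}\|f_1\|_1\|f_2\|_1\big)^{1/2},
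\qquad\la>0 .
\end{equation}

\section{$L^{p_1}\times L^{p_2}\to L^p$ and
$L^1\times L^{p_2}\to L^{p,\infty}$ estimates}\label{Sec4}

Write $\|h\|_{p,\infty}=\sup_{\la>0}\la|\{|h|>\la\}|^{1/p}$.

\begin{lem}\label{compare}
For $f_1,f_2\in L^1_{loc}(\R^d)$,
\begin{align*}
\|U(f_1,f_2)\|_p&\lesssim\|\M f_1\,\M f_2\|_p,&&1/2<p<\infty,\\
\|U(f_1,f_2)\|_{p,\infty}&\lesssim\|\M f_1\,\M f_2\|_{p,\infty},
&&1/2\le p<\infty.
\end{align*}
\end{lem}

\begin{proof}
Let $f_i^N=f_i\one_{\{|y|<N\}}$. For fixed $x$ and $k$, replacing $f_i$ by
$f_i^N$ leaves $m_k(x)$ and $e_k(x)$ unchanged once $N$ is large. So
$U(f_1,f_2)\le\liminf_NU(f_1^N,f_2^N)$, while $\M f_i^N\le\M f_i$. By Fatou's
lemma we may therefore assume that $f_1,f_2\in L^1$.

Write $U=U(f_1,f_2)$ and $H=\M f_1\,\M f_2$. We claim that there is
$C_0=C_0(d,q,G)$ such that
\begin{equation}\label{good}
|\{U>2\la\}|\le C_0\gamma^{1/2}|\{U>\la\}|+|\{H>\gamma\la\}|,
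\qquad\la,\gamma>0 .
\end{equation}
Define $U_{\ge n}$ and $U_{\le n}$ like $U$, with $k$ restricted to $k\ge n$ and
to $k\le n$ respectively. By \eqref{split}, $U\le U_{\ge n}+U_{\le n}$. The
function $U_{\ge n}$ is constant on dyadic cubes of side $2^n$ and increases to
$U$ as $n\to-\infty$. Hence $\{U>\la\}$ is a union of dyadic cubes. It has
finite measure by \eqref{half}, so it is the disjoint union of the maximal
dyadic cubes that it contains.

Let $Q$ be one of them, and let $\widehat Q$ be its parent, of side $2^n$. Some
point of $\widehat Q$ has $U\le\la$, so $U_{\ge n}\le\la$ on all of
$\widehat Q$. On $\widehat Q$, the function $U_{\le n}$ depends only on the
restrictions of $f_1,f_2$ to $3\widehat Q$. Thus
\[
U\le\la+U(f_1\one_{3\widehat Q},f_2\one_{3\widehat Q})\qquad\text{on }Q .
\]
If $H\le\gamma\la$ at some point of $Q$, then \eqref{half} gives
\[
|Q\cap\{U>2\la\}|\lesssim|3\widehat Q|
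\big(\la^{-1}\av{|f_1|}{3\widehat Q}\av{|f_2|}{3\widehat Q}\big)^{1/2}
\le6^d\gamma^{1/2}|Q| .
\]
Otherwise $Q\subset\{H>\gamma\la\}$. Summing over $Q$ proves \eqref{good}.

Put $\Phi(\la)=\la^p|\{U>\la\}|$ and $\Psi(\la)=\la^p|\{H>\la\}|$, and choose
$\gamma$ so that $2^pC_0\gamma^{1/2}=1/2$. Then \eqref{good} reads
\[
\Phi(2\la)\le\tfrac12\Phi(\la)+(2/\gamma)^p\,\Psi(\gamma\la).
\]
For the strong estimate, integrate this over $0<\la<L$ against $d\la/\la$. For
the weak estimate, take the supremum over $0<\la<L$. By \eqref{half},
$\Phi(\la)=O(\la^{p-1/2})$. So in the stated ranges of $p$ the term
$\frac12\Phi(\la)$ makes a finite contribution, which can be absorbed into the
left side. Letting $L\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts {\rm(i)} and {\rm(ii)}]
Since $\V\le2U$, Lemma \ref{compare} reduces both parts to the same estimates
for $\M f_1\,\M f_2$. For (i) use H\"older's inequality and the maximal theorem.
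For (ii), normalize $\|f_1\|_1=\|f_2\|_{p_2}=1$. As $p+p/p_2=1$,
\[
\{\M f_1\,\M f_2>\alpha\}\subset
\{\M f_1>\alpha^p\}\cup\{\M f_2>\alpha^{p/p_2}\}.
\]
Both sets on the right have measure $O(\alpha^{-p})$ by the maximal theorem. If
$p_2=\infty$, the second set is $\{\M f_2>1\}$, which is empty.
\end{proof}

\begin{rem}
The square function
$(\sum_k|\A_{2^k}^G(f_1,f_2)-\E_kf_1\,\E_kf_2|^2)^{1/2}$ of
\cite[Section 7]{DHW} is at most $U(f_1,f_2)$. So the same proof gives the
bounds (i) and (ii) for it.
\end{rem}

\begin{rem}\label{dependence}
Theorem \ref{main} cannot hold uniformly in $G$. Take
$G=\{|y_1|<1,\ |y_2-y_1|<\varepsilon\}$ and a non-zero continuous $f\ge0$ of
compact support. As $\varepsilon\to0$, $\A_t^G(f,f)(x)$ tends to the mean of
$f^2$ over the ball $B(x,t)$. Comparing $t=1$ with $t=2|x|$ gives
$\liminf_{\varepsilon\to0}\V(f,f)(x)\ge c|x|^{-d}$ for large $|x|$, with $c>0$.
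By Fatou's lemma, the constants in (i) and (ii) are unbounded as
$\varepsilon\to0$ whenever $p<1$.
\end{rem}

\section{$L^\infty\times L^\infty\to BMO$ estimate and end of the proof}
\label{Sec5}

Let $f_1,f_2\in L_c^\infty$ with $\|f_1\|_\infty=\|f_2\|_\infty=1$. By part (i),
$\V(f_1,f_2)$ is finite almost everywhere. Fix a cube $Q$ of side $\ell$ and put
\[
T(x)=V_q(\A_t^G(f_1,f_2)(x):t\ge\ell).
\]
By \eqref{split} and \eqref{support},
\[
T\le\V(f_1,f_2)\le T+\V(f_1\one_{3Q},f_2\one_{3Q})\qquad\text{on }Q .
\]
The last term has integral $O(|Q|)$, by part (i) with $p_1=p_2=2$. It therefore
suffices to show that $T$ stays within $O(1)$ of a constant on $Q$. Since $V_q$
is a seminorm and $T$ is finite somewhere on $Q$, this follows once we prove,
for distinct $x,x'\in Q$, that
\begin{equation}\label{tail}
V_q(a_t:t\ge\ell)\lesssim1,\qquad
a_t=\A_t^G(f_1,f_2)(x)-\A_t^G(f_1,f_2)(x').
\end{equation}

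Let $w=(x-x',x-x')$. A line parallel to $w$ meets $G_t$ in an interval, so it
meets the symmetric difference $G_t\triangle(G_t+w)$ in a set of length at most
$2|w|$. The projection of $G_t$ onto $w^\perp$ has measure $O(t^{2d-1})$. Hence
\[
|a_t|\le\frac{|G_t\triangle(G_t+w)|}{|G_t|}\lesssim\frac\ell t .
\]
Next, for any $z\in\R^d$ and $s>0$, \eqref{two} shows that the integral of
$f_1(y_1)f_2(y_2)$ over $(z,z)+G_t$ has $v_1([s,2s])$ norm $O(s^{2d})$. The same
norm of $|G_t|^{-1}$ is $O(s^{-2d})$. By \eqref{product},
$V_1(a_t:s\le t\le2s)\lesssim1$. Combining the two bounds, we get
\[
V_2(a_t:s\le t\le2s)^2\le2\sup_{s\le t\le2s}|a_t|\cdot V_1(a_t:s\le t\le2s)
\lesssim\frac\ell s .
\]
Take $s=2^j\ell$ for $j\ge0$. Repeated use of \eqref{split}, together with
$V_q\le V_2$, gives $V_q(a_t:t\ge\ell)\lesssim\sum_{j\ge0}2^{-j/2}$. This proves
\eqref{tail}, and with it part (iii) of Theorem \ref{main}. \qed

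\end{document}
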